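\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\one}{\mathbf 1}
\newcommand{\pr}[1]{|#1\rangle\langle #1|}
\begin{document}

\centerline{\Large\bf Multi-time correlation functions and real-time}
\centerline{\Large\bf asymptotics for the phase model}
\vspace{8mm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
All multi-time correlation functions of the phase model are expressed through determinants, both on a ring and in the thermodynamic limit. For the ground state at any density, the large time and distance asymptotics of the two-point functions is proved in the space-like and time-like regions. The exponent, the phase and the amplitude are found in closed form.
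\end{abstract}

\section*{Introduction}

The subject of this paper is the phase model, a chain of bosons whose hopping amplitude does not grow with the occupation of a site. It arises from the $q$-boson hopping model \cite{BB} at infinite coupling, and its scattering phase depends on the momenta of the particles. Bogoliubov, Izergin and Kitanine \cite{BIK1,BIK} expressed its two-point time-dependent correlators through determinants. They named the large time and distance asymptotics as the next problem.

The Bethe vectors were later identified with Schur functions \cite{Bog,Tsi}. Pozsgay and Eisler \cite{Poz,PE} related the model to the XX chain by a non-local map and used it to follow occupation probabilities after a quench. A determinant formula of the type found in \cite{BIK} was recently obtained for the density correlator of quantum hard rods \cite{GP}.

Luttinger liquid theory \cite{Hal} predicts the form of the ground state asymptotics but leaves the amplitude undetermined. The form factor methods \cite{KKMST12,Koz15} predict amplitudes in Bethe Ansatz models, subject to assumptions on the series involved. For determinants of free fermion type one can use the Riemann--Hilbert method \cite{IIKS,DZ}. It was applied to the impenetrable fermion gas in \cite{CZ}, to generalized sine kernels in \cite{KKMST,Koz11}, and most recently to the dynamics of impenetrable gases in \cite{GKM,GKMW,SK}. A correlator of the phase model is an infinite sum of integrals of such determinants over a twist angle, so estimates are needed for every value of the angle. To our knowledge its large time asymptotics has not been established.

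We obtain two results. The first extends the representation of \cite{BIK} from two operators to any number of operators at arbitrary times. The second concerns the ground state of density $D$. With $\rho=1/(1+D)$ we prove that
\[
\langle\phi_m(t)\phi_0^\dagger(0)\rangle\sim A\,e^{-i\mu t}\,[m^2-v^2(t-i0)^2]^{-\rho^2/4},
\]
and likewise for $\langle\phi^\dagger_m(t)\phi_0(0)\rangle$. This holds for every $D>0$ and along every ray except those of the sound velocity and of the maximal velocity. The amplitude $A$ is explicit and the error is power-like. The precise statement is (\ref{main})--(\ref{amp}).

Section 1 describes the model in terms of labelled fermions. The multi-time correlators are calculated on a ring in Section 2 and in infinite volume in Section 3. Section 4 reduces the two-point functions to a Riemann--Hilbert problem, which is solved asymptotically for half of the angles in Section 5. Section 6 covers the other half by exchanging particles and holes. The final summation is done in Section 7. Three auxiliary calculations are placed in the Appendices.

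\section{The phase model}

Each site $j$ of a ring of $M$ sites carries the operator $\phi_j=\sum_{n\ge0}|n\rangle\langle n+1|$. We write $\phi_j^+=\phi_j^\dagger$, $\phi_j^-=\phi_j$ and put
\begin{equation}
H=-\frac12\sum_{j=1}^M(\phi_j^\dagger\phi_{j+1}+\phi_j\phi_{j+1}^\dagger),\qquad
\phi_j^\sigma(t)=e^{iHt}\phi_j^\sigma e^{-iHt}.
\end{equation}
The Hamiltonian of \cite{BIK} has the additional term $(1-\bar\mu)\hat N$, which multiplies $\phi_j^\sigma(t)$ by $e^{i\sigma(1-\bar\mu)t}$. For $N$ particles let
\[
D=N/M,\qquad \ell=M+N,\qquad \rho=M/\ell=1/(1+D).
\]

As in \cite{PE}, we draw a configuration on an auxiliary lattice as a sequence of separators with $n_j$ empty sites after the $j$-th one. It will be essential to keep the labels of the separators. Let $X_\ell$ be the set of strictly increasing integer sequences $y=(y_j)_{j\in\mathbb Z}$ with $y_{j+M}=y_j+\ell$, and put $n_j=y_{j+1}-y_j-1$. The $N$-particle states are the functions on $X_\ell$ that are invariant under a common translation of all separators.

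We let the operators act on all bounded functions on $X_\ell$. The Hamiltonian moves one separator, together with its periodic copies, to an adjacent empty site with amplitude $-1/2$. The operator $\phi_j^\dagger$ sends $y\in X_\ell$ to the point of $X_{\ell+1}$ with the same $y_{j-M+1},\dots,y_j$, and $\phi_j$ is its adjoint. These operators commute with translations and reduce to the original ones on invariant functions.

For $|\alpha|=1$ let $V_{\ell,\alpha}$ be the space of functions on $\mathbb Z$ with $e(p+\ell)=\alpha e(p)$, the scalar product being taken over one period. We identify $e_1\wedge\dots\wedge e_M$ with the function $\det[e_a(y_{b-M})]_{a,b=1}^M$. Then ${\cal F}_{\ell,\alpha}=\wedge^MV_{\ell,\alpha}$ consists of all functions satisfying
\begin{equation}\label{bloch}
\Psi(Ty)=(-1)^{M-1}\alpha\,\Psi(y),\qquad (Ty)_j=y_{j+1},
\end{equation}
and its scalar product is the sum over the orbits of $T$. A determinant vanishes when two separators collide. Hence $H$ acts in ${\cal F}_{\ell,\alpha}$ as the free fermion Hamiltonian with the one-particle operator
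\[
h=-\tfrac12(S+S^{-1}),\qquad (Se)(p)=e(p-1).
\]

Choose $M$ distinct roots $e^{ik_a}$ of $z^\ell=\alpha$ whose product is $1$. The plane waves $e_a(p)=\ell^{-1/2}e^{ik_ap}$ give a translation invariant eigenvector $\Psi$. Such vectors form a basis of the $N$-particle sector; they are the Bethe vectors in coordinate form \cite{Bog,PE}. The remaining $N$ roots $z$ give the Bethe momenta through $e^{ip}=-1/z$. For $k_a=\pi(2a-M-1)/\ell$ the function $\Psi$ is proportional to $\prod_{1\le a<b\le M}\sin(\pi(y_b-y_a)/\ell)>0$. By the Perron--Frobenius theorem it is the ground state.

\section{Multi-time correlation functions}

Let $P_{\le x}$ and $P_{>x}$ project onto the indicated sites. On the infinite lattice the operator
\begin{equation}\label{u}
u_x^\sigma(\theta)=P_{\le x}+e^{i\theta}S^\sigma P_{>x}
\end{equation}
inserts a site after $x$ if $\sigma=+$, and merges the sites $x$ and $x+1$ if $\sigma=-$. On the ring we use (\ref{u}) on one period around $x$ and extend the result quasi-periodically. This defines a map $V_{\ell,\alpha}\to V_{\ell+\sigma,\alpha e^{i\theta}}$.

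Denote by $\hat u$ the action of $u$ on antisymmetric tensors and by $c_x^\dagger,c_x$ the fermion operators. Put
\begin{equation}\label{W}
W_x^\sigma(\theta)=c_x^\dagger\,\hat u_x^\sigma(\theta)\,c_x
=\frac{\partial}{\partial\lambda}\bigl(u_x^\sigma(\theta)+\lambda\pr x\bigr)^{\wedge}.
\end{equation}
We claim that
\begin{equation}\label{key}
W_x^\sigma(\theta)=\sum_{j\in\mathbb Z}e^{-i\theta j}\phi_j^\sigma\,\one(y_j=x).
\end{equation}
Take $\sigma=+$ and apply both sides to $\Psi\in{\cal F}_{\ell,\alpha}$. Both results vanish at $y'\in X_{\ell+1}$ unless $y'_j=x$ for some $j$ and the site $x+1$ is empty. In that case $y'$ is the image of some $y$ under $\phi_j^\dagger$. The points $y_{j-M+1},\dots,y_j$ lie in $(x-\ell,x]$, where $u^+_x$ does not change a function. Therefore $(W\Psi)(T^jy')=\Psi(T^jy)$, and (\ref{bloch}) gives $(W\Psi)(y')=e^{-i\theta j}\Psi(y)$.

The case $\sigma=-$ follows by taking adjoints. Indeed, $u^+_x(-\theta)^*$ differs from $u_x^-(\theta)$ only in the row $x$, and this row does not affect (\ref{W}).

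Consider now a product of $n\le N$ phase operators with $\sum\sigma_a=0$. (Other products have zero mean.) Its mean value is a sum over histories of the separators modulo translations. We fix the translation by requiring $y_{j_n}=0$ at the last operator. The squared norm of $\Psi$ on the set $y_{j_n}=0$ is $\rho$, so
\begin{equation}\label{paths}
\Bigl\langle\prod_{a=1}^n\phi_{j_a}^{\sigma_a}(t_a)\Bigr\rangle
=\frac1\rho\sum_{x_1,\dots,x_{n-1}}
\Bigl(\Psi,\prod_{a=1}^n\bigl[\phi_{j_a}^{\sigma_a}\one(y_{j_a}=x_a)\bigr](t_a)\Psi\Bigr).
\end{equation}
Here $x_n=0$, and the brackets denote the sum over all of $X_\ell$.

Invert the Fourier series (\ref{key}) in each factor. The resulting vector lies in ${\cal F}_{\ell,\alpha e^{i\sum\theta_a}}$, so the summation along the orbits of $T$ sets $\sum\theta_a=0$. What is left is a mean value in a Slater determinant. We arrive at
\begin{equation}\label{rep}
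\Bigl\langle\prod_{a=1}^n\phi_{j_a}^{\sigma_a}(t_a)\Bigr\rangle
=\frac1\rho\sum_{x_1,\dots,x_{n-1}\in\mathbb Z}\ \int\limits_{[0,2\pi]^{n-1}}
\prod_{a<n}\frac{d\theta_a}{2\pi}\;e^{i\sum_{a=1}^n\theta_aj_a}\,F ,
\end{equation}
where $x_n=0$, $\theta_n=-\sum_{a<n}\theta_a$, and
\begin{gather}
F=\partial_{\lambda_1}\cdots\partial_{\lambda_n}{\det}_M\langle e_a|U|e_b\rangle\big|_{\lambda=0},\label{FM}\\
U=\prod_{a=1}^ne^{it_ah}\bigl(u_{x_a}^{\sigma_a}(\theta_a)+\lambda_a\pr{x_a}\bigr)e^{-it_ah}.\label{U}
\end{gather}
Since $|p\rangle\langle q|=(\phi^\dagger)^p(1-\phi^\dagger\phi)\phi^q$, this determines the correlators of all local matrix units.

\section{The thermodynamic limit}

Let $M\to\infty$ along a sequence of eigenvectors for which $\ell^{-1}\sum_a\delta(k-k_a)$ converges weakly to $n(k)dk/2\pi$, with $\rho=\int n\,dk/2\pi\in(0,1)$. In the ground state $n$ is the indicator of $|k|<k_F=\pi\rho$. The thermal states of \cite{BIK} correspond to $n(k)=1-\nu(\pi-k,\beta)$, where $\nu(p,\beta)$ is the Fermi weight of that paper.

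First fix the $x_a$, and identify $V_{\ell,\alpha}$ with functions on $(-\ell/2,\ell/2]$. The $k$-fold commutator of $h$ with $u_x^\sigma+\lambda\pr x$, $k\ge1$, is supported within distance $k+2$ of $x$ and has norm $O(2^k)$. For $k<\ell/4$ it is the same on the ring and on the line. Also, since $\sum\sigma_a=\sum\theta_a=0$, the product of the operators (\ref{u}) differs from $1$ by a fixed finite matrix. Expanding the exponentials in (\ref{U}), we see that $U-1$ converges in trace norm, uniformly for real $\theta_a$ and bounded $\lambda_a$.

The determinant in (\ref{FM}) equals $\det(1+\Pi_\ell(U-1))$, where $\Pi_\ell$ projects onto the span of the $e_a$. The matrix elements of $\Pi_\ell$ tend to
\[
\Pi_{pp'}=\frac1{2\pi}\int_{-\pi}^{\pi}n(k)e^{ik(p-p')}dk .
\]
Approximating $U-1$ by finite matrices shows that the determinants converge.

It remains to dominate the sum (\ref{paths}). Let $y_*=\max_a|y_{j_a}|$. For large $M$ a phase operator changes $y_*$ by at most one. So does a hop, and only the hops of $n$ separators change it at all. Hence $e^{cy_*}\phi_{j_a}^\sigma e^{-cy_*}$ and $e^{cy_*}e^{itH}e^{-cy_*}$ are bounded uniformly in $M$.

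Next, the number $Q$ of separators in an interval of length $p\le\ell$ satisfies
\[
\langle2^{-Q}\rangle=\det(1-\tfrac12\Pi_\ell\one_{\rm interval})\le e^{-\rho p/2}.
\]
Thus the norm of $e^{cy_*}\one(y_{j_n}=0)\Psi$ is bounded for small $c$. Finally, the left vector in (\ref{paths}) has norm $\sqrt\rho$ on the set $y_{j_1}=x_1$. So the terms of (\ref{paths}) are $O(e^{-c\max|x_a|})$ uniformly in $M$.

We conclude that every multi-time correlator has a thermodynamic limit. It is given by the exponentially convergent series (\ref{rep}) with
\begin{equation}\label{Fred}
F=\partial_{\lambda_1}\cdots\partial_{\lambda_n}\det\bigl(1+\Pi(U-1)\bigr)\big|_{\lambda=0},
\end{equation}
where $U$ is the operator (\ref{U}) on $\ell^2(\mathbb Z)$.

\section{The Riemann--Hilbert problem}

From here on the state is the ground state, and we study
\[
f^{(\sigma)}(m,t)=\langle\phi_m^{-\sigma}(t)\phi_0^\sigma(0)\rangle .
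\]
Identify the site $p$ with the function $z^p$ on the circle $z=e^{ik}$. Then $\Pi$ is the indicator of the arc $I=\{|k|<k_F\}$. Adding a constant to $h$ does not change $U$, so we take $h=\cos k_F-\cos k$. Let $P_-=P_{\le0}$, $P_+=P_{>0}$ and
\begin{gather*}
a=e^{i\theta}z^\sigma,\qquad u=P_-+aP_+,\qquad \bar u=P_-+a^{-1}P_+,\\
E=e^{-i\psi},\qquad \psi=xk+th(k).
\end{gather*}
The representation (\ref{rep}) becomes
\begin{equation}\label{two}
f^{(\sigma)}(m,t)=\frac1\rho\sum_{x\in\mathbb Z}\int_0^{2\pi}\frac{d\theta}{2\pi}\,e^{-i\theta m}F(x,t,\theta),
\end{equation}
with $U=E^{-1}(\bar u+\lambda_2\pr0)E(u+\lambda_1\pr0)$. Denote by $\tau(x,t,\theta)$ the determinant in (\ref{Fred}) at $\lambda=0$. Both $F$ and $\tau$ are entire in $t$ and $\theta$, and $2\pi$-periodic in $\theta$.

Finite rank perturbations of $\tau$ are governed by the linear problem
\begin{equation}\label{lin}
w_1=\Pi w_1,\qquad w_2=E(uw_1+b_1),\qquad \Pi(\bar uw_2+b_2)=0 .
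\end{equation}
Here the source $b=(b_1,b_2)$ is a row of Laurent polynomials. If $\tau\ne0$ the solution is unique. We call its Fourier coefficients $w_{j,p}$ the \emph{responses} to $b$. By the Schur complement formula, adding $b_2\langle p|$ to $\bar u$ multiplies $\tau$ by $1-w_{2,p}$, and similarly for $u$. For the same reason
\begin{equation}\label{FG}
F=\tau\det{\cal G},
\end{equation}
where the $2\times2$ matrix ${\cal G}$ is defined by $(w_{1,0},w_{2,0})=b\,{\cal G}$ for constant $b$.

Let $\chi(z)$ be the row $P_-w$ for $|z|>1$ and $-P_+w$ for $|z|<1$. It is bounded at infinity and vanishes at $0$. For $b=0$ the equations (\ref{lin}) read $\chi_+=\chi_-J$, where $+$ denotes the inner side of the circle and
\begin{equation}\label{J}
J=\begin{pmatrix}a^{-1}&0\\(1-a^{-1})E^{-1}&a\end{pmatrix}\ \text{on }I,\qquad
J=\begin{pmatrix}1&(a-1)E\\0&1\end{pmatrix}\ \text{on }I^c .
\end{equation}
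For general $b$ the same jump relation holds for
\[
\chi+b\Lambda,\qquad \Lambda(z)=\diag\Bigl(\frac1{1-a},\frac1{1-a^{-1}}\Bigr).
\]

Suppose there is a matrix $Y$, analytic off the circle, with $Y_+=Y_-J$, $Y(\infty)=1$ and at most logarithmic singularities at $e^{\pm ik_F}$. Then $\det Y=1$. For $b=0$ the row $\chi Y^{-1}$ is entire, bounded and zero at the origin. Hence the homogeneous problem has only the trivial solution, and $\tau\neq0$.

For general $b$ let $\theta$ be non-real, so that the zero $z_0=e^{-i\sigma\theta}$ of $1-a$ is off the circle. Then
\begin{equation}\label{sol}
\chi=QY-b\Lambda ,
\end{equation}
where $Q$ is the unique rational row that makes $\chi$ regular at $z_0$, bounded at $\infty$ and zero at $0$. Thus every response is a polynomial in finitely many Taylor coefficients of $Y^{\pm1}$ at $0$, $z_0$ and $\infty$. For constant $b$ one finds
\begin{equation}\label{G}
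{\cal G}=\Lambda(0)\bigl(Y(0)^{-1}-Y(z_0)^{-1}\bigr)+\Lambda(\infty)\bigl(Y(z_0)^{-1}-1\bigr).
\end{equation}

We also need two sources for which the pole at $z_0$ is absent, so that $\theta$ may be real:
\begin{align*}
b\Lambda&=(0,z):&\chi&=(0,z)(Y(z)-1),\\
b\Lambda&=(0,1):&\chi&=(0,1)(Y(0)^{-1}Y(z)-1).
\end{align*}
The shift $x\to x+1$ amounts to replacing $\bar u$ by $z\bar uz^{-1}=\bar u+(1-a^{-1})z\langle1|$. This gives
\begin{equation}\label{xid}
\tau(x+1,t,\theta)=Y_{22}(0)\,\tau(x,t,\theta).
\end{equation}
A change of $t$ amounts to a variation of $\bar u$ at the rate
\[
-i[\bar u,h]=-\tfrac i2(1-a^{-1})\bigl(z\langle0|-\langle1|\bigr).
\]
Writing $Y=1+Y_1/z+\dots$ at infinity, we obtain
\begin{equation}\label{tid}
\partial_t\log\tau=\frac i2\bigl[Y_1+Y^{-1}(0)Y'(0)\bigr]_{22}
=\frac1{2\pi}\oint h\,(Y^{-1}Y')_{22}\,dz .
\end{equation}
The integral runs over the positively oriented boundary of an annulus containing the unit circle.

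\section{Asymptotics of the determinant}

In this section
\begin{equation}\label{rect}
\theta=2\pi\vartheta,\qquad |\Re\vartheta|\le\tfrac14,\qquad |\Im\theta|\le1 .
\end{equation}
The time is allowed to be complex, $t=t_0-is$ with $s\ge0$, and $L=|x|+|t|$. The letter $c$ denotes various positive constants. A pair $(x,t)$ is called \emph{admissible} if either $s\ge cL$, or
\begin{equation}\label{adm}
\bigl||x|-|t_0|\sin k_F\bigr|\ge cL\quad\text{and}\quad\bigl||x|-|t_0|\bigr|\ge cL .
\end{equation}
All estimates are uniform in $\theta$ and in admissible pairs as $L\to\infty$. The symbol $O(L^{b+0})$ means $O(L^{b+\epsilon})$ for every $\epsilon>0$.

Put $\nu=(\theta+\sigma k)/2\pi$, so that $a=e^{2\pi i\nu}$, and define
\[
d(z)=\exp\Bigl(-\int_I\frac{\nu\,dz'}{z'-z}\Bigr),\qquad Z=Y\diag(d^{-1},d).
\]
Then $d_+=d_-/a$ on $I$ and $d(0)=e^{-i\rho\theta}$. The jumps of $Z$ are triangular with unit diagonal. On $I^c$ the upper entry is $(a-1)d^2E$, and on $I$ the lower entry is $(1-a^{-1})/(d_+d_-E)$.

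Both entries continue analytically to either side of their arcs. So the jumps can be moved to the curve
\[
{\cal C}:\quad k-ir_0\,h(k)\psi_0'(k)/L,\qquad \psi_0=xk+t_0h(k),\quad k\in\mathbb R/2\pi\mathbb Z .
\]
For small $r_0$, Taylor's formula gives
\begin{equation}\label{decay}
|E^{\pm1}|\le\exp\bigl\{-c|h(k)|\bigl(s+\psi_0'(k)^2/L\bigr)\bigr\}\quad\text{on }{\cal C}.
\end{equation}
The upper sign refers to the image of $I^c$ and the lower sign to the image of $I$.

Draw discs of a small radius $r\gg r_0$ around $\pm k_F$. In the case (\ref{adm}) draw such discs also around the real zeros of $\psi_0'$. There are at most two of these, and they are uniformly simple and separated from $\pm k_F$. Outside the discs the jumps are $1+O(e^{-cL})$.

Near a zero of $\psi_0'$ we use the unit triangular matrix whose entry is the Cauchy transform of the jump entry over the part of ${\cal C}$ in the doubled disc. It has the required jump. By (\ref{decay}) it equals $1+O(L^{-1/2}e^{-cs})$ on the boundary of the disc.

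Near $\pm k_F$ we use confluent hypergeometric functions with a variable exponent, as in \cite{KKMST}. Put
\[
\xi=\pm k-k_F,\qquad \zeta=i\bigl(\psi(k)-\psi(\pm k_F)\bigr)=g(k)\xi,\qquad \beta(k)=\pm\nu(k).
\]
At the centres of the discs $g$ and $\beta$ take the values
\begin{equation}
g_\pm=i(t\sin k_F\pm x),\qquad \beta_\pm=\tfrac12\sigma\rho\pm\vartheta .
\end{equation}
Note that $|g_\pm|\ge cL$ and $\Re g_\pm\ge0$. All powers of $g$ are principal.

In the disc $d=\xi^{-\beta}d_0$, where $d_0$ is holomorphic and non-zero. With ${\cal C}$ oriented towards $I^c$, the two jump entries become $c_1\zeta^{-2\beta}e^{-\zeta}$ and $c_2(-\zeta)^{2\beta}e^\zeta$, where
\[
c_1=\pm(a-1)d_0^2g^{2\beta}e^{\mp ik_Fx},\qquad
c_2=\pm(1-a^{-1})d_0^{-2}g^{-2\beta}e^{\pm ik_Fx}.
\]
These functions are holomorphic, and $c_1c_2=-4\sin^2\pi\beta$. By (\ref{decay}), the two halves of ${\cal C}$ lie in the sectors $\pm\Re\zeta\ge c|\zeta|$.

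Appendix A gives a matrix $\Phi$ with exactly these jumps, such that $\Phi\diag(d,d^{-1})$ has only a logarithmic singularity at the centre. On the boundary of the disc
\begin{equation}\label{match}
\begin{gathered}
\Phi_{11}=1-\frac{\beta^2}\zeta+O(L^{-2}),\qquad \Phi_{22}=1+\frac{\beta^2}\zeta+O(L^{-2}),\\
\Phi_{12}=\frac{A_1}\zeta\bigl(1+O(L^{-1})\bigr),\qquad \Phi_{21}=\frac{A_2}\zeta\bigl(1+O(L^{-1})\bigr).
\end{gathered}
\end{equation}
Here $A_1=-c_1\Gamma(1-\beta)^2/2\pi i$ and $A_2=-c_2\Gamma(1+\beta)^2/2\pi i$ are holomorphic in the disc. Since $r$ can be taken arbitrarily small,
\[
\Phi_{12}=O(L^{2\Re\beta_\pm-1+0}),\qquad \Phi_{21}=O(L^{-2\Re\beta_\pm-1+0}).
\]

Let $R=Z$ outside the discs. Inside each disc let $R$ be $Z$ times the inverse of the local matrix. The jumps of $R$ need not be small, but they become small after a constant diagonal conjugation, a device used in \cite{DIK}. Put
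\begin{equation}\label{gamma}
\gamma=\max\{\rho+2|\Re\vartheta|-1,\,-\tfrac12\},\qquad \gamma_1=\tfrac\gamma2+\tfrac14 .
\end{equation}
For $\sigma=+$ the upper entries of all jumps are $O(L^{\gamma+0})$ and the lower ones are $O(L^{-1/2+0})$. For $\sigma=-$ the roles are exchanged. Multiply the upper entries by $L^{-\sigma\gamma_1}$ and the lower ones by $L^{\sigma\gamma_1}$. All jumps then become $1+O(\varepsilon)$, where
\begin{equation}\label{eps}
\varepsilon=L^{\gamma/2-1/4+0}\le L^{-(1-\rho)/2+0}.
\end{equation}
By the small norm theory \cite{DZ}, $R$ exists for large $L$, and its conjugate is $1+O(\varepsilon)$. The jumps continue analytically to fixed neighbourhoods of their contours with the same bounds. So this estimate holds up to the contours and may be differentiated. Undoing the transformations gives $Y$.

We now substitute into (\ref{tid}). The factor $d$ contributes
\[
i\int_I\nu\sin k\,dk=-i\sigma\mu,\qquad \mu=\frac{k_F\cos k_F-\sin k_F}\pi .
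\]
The rest is $1/2\pi$ times the integral of $h$ against the jump of $(R^{-1}R')_{22}$. This entry is not affected by the conjugation. The discs around the zeros of $\psi_0'$ give $O(\varepsilon e^{-cs})$, and the arcs give $O(e^{-cL})$.

On the boundary of a disc around $\pm k_F$, let $B=R^{-1}R'$ be taken from the inside. The jump there equals
\[
(\Phi^{-1}\Phi')_{22}+(B_{22}-B_{11})\Phi_{12}\Phi_{21}-B_{12}\Phi_{21}\Phi_{22}+B_{21}\Phi_{11}\Phi_{12}.
\]
The first term is $(\beta^2/\zeta)'+O(L^{-2+0})$, and the second is $O(L^{-2+0})$. Since $h$ vanishes at $\pm k_F$, the function $h/\zeta$ is holomorphic in the disc, and so is $B$. Hence the leading parts of the last two terms integrate to zero, and these terms contribute only $O(\varepsilon^2/L)$. Taking the residue in the first term, we get
\begin{equation}\label{dt}
\partial_t\log\tau=-i\sigma\mu-\sum_\pm\beta_\pm^2\,\partial_t\log g_\pm
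+O\bigl(\varepsilon^2L^{-1}+\varepsilon e^{-cs}\bigr).
\end{equation}

The identity (\ref{xid}) is needed only for $s\ge cL$, where there are just two discs. Conjugating with $\rho$ in place of $\gamma_1$ makes the jumps $1+O(L^{-1/2+0})$. We keep two terms of the Neumann series for $R_{22}(0)$.

The first term is computed from $\Phi_{22}$ by residues. In the second, products of entries from the same disc are $O(L^{-2+0})$, and so are products of diagonal entries. The remaining products $\Phi_{21}\Phi_{12}$ from different discs are computed by residues from (\ref{match}). The result is
\begin{multline}\label{dx}
\log\frac{\tau(x+1,t,\theta)}{\tau(x,t,\theta)}=i\rho\theta-\sum_\pm\beta_\pm^2\,\partial_x\log g_\pm\\
+\sum_\pm K_\pm(\theta)e^{\mp2ik_Fx}g_\pm^{2\beta_\pm-1}g_\mp^{-2\beta_\mp-1}+O(L^{-3/2+0}),
\end{multline}
with bounded $K_\pm$. The coefficients of $e^{\mp2ik_Fx}$ are $O(L^{-1})$, and their increments in $x$ are $O(L^{-2})$. Since $0<k_F<\pi$, summation by parts shows that the oscillating terms add up to $O(L^{-1})$ over $O(L)$ steps.

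Define
\[
\tilde\tau=\tau\,e^{-i\rho\theta x+i\sigma\mu t}g_+^{\beta_+^2}g_-^{\beta_-^2}.
\]
On the axis $x=0$, $t=-is$ we have $L=s$, and the error in (\ref{dt}) is integrable in $s$. So $\tilde\tau$ tends there to a non-zero limit $C(\theta)$, uniformly in (\ref{rect}). This limit is holomorphic in $\theta$.

A real admissible pair $(x,t)$ is joined to the axis by the admissible path
\[
(x,t)\to(x,t-iL)\to(x,-iL)\to(0,-iL).
\]
This path avoids the sound cone, also when it starts in the time-like region. By (\ref{dt}) and (\ref{dx}), $\log\tilde\tau$ changes along it by $O(L^{-(1-\rho)/2+0})$. Therefore, for real admissible pairs,
\begin{equation}\label{tau}
\tau=C(\theta)\,e^{i\rho\theta x-i\sigma\mu t}g_+^{-\beta_+^2}g_-^{-\beta_-^2}
\bigl(1+O(L^{-(1-\rho)/2+0})\bigr).
\end{equation}
As $\beta_+^2+\beta_-^2=\rho^2/2+2\vartheta^2$, this implies
\begin{equation}\label{taub}
\tau e^{-i\rho\theta x}=O\bigl(L^{-\rho^2/2-2\Re(\vartheta^2)}\bigr).
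\end{equation}
The value $C(0)$ is found in Appendix B.

Finally, fix $\Im\theta=\pm\eta$ with $0<\eta\le1$, and take $r\ll\eta$. Then $Y=R\diag(d,d^{-1})$ near $0$, $z_0$ and $\infty$. Formula (\ref{sol}) is covariant under constant diagonal conjugation, and for diagonal $Y$ it does not mix the two components. Consequently:
\begin{itemize}
\item[(i)] the responses of $w_j$ to $b_j$ are bounded, and differ by $O(\varepsilon)$ from their values at $R=1$;
\item[(ii)] the cross responses, of $w_2$ to $b_1$ and of $w_1$ to $b_2$, are $O(\varepsilon L^{\gamma_1})=O(L^{\gamma+0})$ in one direction and $O(\varepsilon L^{-\gamma_1})$ in the other.
\end{itemize}
In particular, (\ref{FG}) and (\ref{G}) give
\begin{equation}\label{FD}
F=\tau\,\bigl({\cal D}(\theta)+O(\varepsilon)\bigr),\qquad
{\cal D}=\bigl(d(0)^{-\sigma}-d(z_0)^{-\sigma}\bigr)\bigl(d(z_0)^\sigma-1\bigr).
\end{equation}
The function $\nu$ vanishes at $z_0$. So the integral defining $d(z_0)$, and with it ${\cal D}$, is holomorphic in the whole rectangle (\ref{rect}). At $\theta=0$ we have $d(0)=1$ and $d(z_0)=e^{-\sigma\kappa}$, whence
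\begin{equation}\label{kappa}
{\cal D}(0)=4\sinh^2\frac\kappa2,\qquad \kappa=\frac1{2\pi}\int_0^{\pi\rho}k\cot\frac k2\,dk .
\end{equation}

\section{The dual representation}

To treat $|\Re\theta-\pi|\le\pi/2$ we return to the ring and regard the empty sites, or holes, as the fermions. Number them so that the last hole to the left of $y_j$ has the number $y_j-j$. This identifies $X_\ell$ with the set of increasing sequences having $N$ terms per period, and $H$ is again the hopping operator. By positivity, the ground state is the Fermi sea of holes with the density $\rho'=1-\rho$. In this section $c^\dagger$ and $c$ refer to holes.

The operator $\phi_j^\dagger\one(y_j=x)$ requires that $x$ is not a hole and that the last hole before $x$ has the number $x-j$. It then inserts a new site $x+1$ carrying a hole. Accordingly put
\[
\tilde W_x^+(\theta')=c_{x+1}^\dagger(1-c_x^\dagger c_x)\,\hat u_x^+(\theta'),\qquad
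\tilde W_x^-(\theta')=\tilde W_x^+(-\theta')^\dagger .
\]
Repeat the proof of (\ref{key}), now expanding a determinant of size $N+1$ along the row of the new hole. The sign in (\ref{bloch}) changes with the number of fermions, which shifts the angle by $\pi$. One obtains
\[
\tilde W_x^+(\theta')=\frac1{\alpha'}\sum_je^{-i(\theta'+\pi)(x-j)}\phi_j^\dagger\,\one(y_j=x),
\]
where $\alpha'$ is the twist of the space with $N+1$ holes. The phase $\alpha'$ cancels in the two-point function. Comparison with (\ref{key}) yields
\begin{equation}\label{dual}
F(x,t,\theta)=e^{i\theta x}\bigl\langle e^{iHt}\tilde W_x^{-\sigma}(-\theta')e^{-iHt}\,\tilde W_0^\sigma(\theta')\bigr\rangle,
\qquad \theta'=\pi-\theta .
\end{equation}
The identity extends to complex $\theta$ by analyticity.

In normal order
\[
\tilde W_0^+=c_1^\dagger\hat u^+-c_1^\dagger c_0^\dagger\hat u^+c_0,\qquad
\tilde W_0^-=\hat u^-c_1-c_0^\dagger\hat u^-c_0c_1 .
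\]
Apply Wick's theorem on the ring. Each contraction is a ratio of two determinants that differ by a perturbation of rank one, so it has a limit as in Section 3. Up to a sign, this limit is a response in the problem (\ref{lin}) with the parameters $\rho',\theta'$. Creation operators play the role of sources, and annihilation operators select the Fourier coefficients.

Thus the mean value in (\ref{dual}) is the determinant $\tau$ with the parameters $\rho',\theta'$, multiplied by a finite signed sum of products of responses. One of the two operators $\tilde W$ adds a hole and the other removes one. So in each product the cross responses in one direction outnumber those in the other by exactly one. By (i) and (ii) each product is $O(L^{\gamma'+0})$, where $\gamma'$ is (\ref{gamma}) for $\rho',\theta'$.

Section 5 applies to the holes, because $\sin\pi\rho'=\sin\pi\rho$. Put $b=|\Re\theta'|/2\pi\le1/4$. Then
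\[
\frac{\rho'^2}2+2b^2-\gamma'=\frac{\rho^2}2+\min\Bigl\{2\Bigl(\frac12-b\Bigr)^2,\ 1-\rho+2b^2\Bigr\}.
\]
Together with (\ref{taub}) and (\ref{dual}), this gives
\begin{equation}\label{far}
F\,e^{-i\rho\theta x}=O\bigl(L^{-\rho^2/2-\min\{1/8,\,1-\rho\}+\eta^2/2\pi^2+0}\bigr)
\end{equation}
for real admissible $(x,t)$, $|\Re\theta-\pi|\le\pi/2$ and $\Im\theta=\pm\eta$.

\section{Large time and distance asymptotics}

We can now sum the series (\ref{two}). Let $t$ be real, $L=|m|+|t|$ and $v=\rho\sin\pi\rho$. Assume that, for a fixed $c>0$,
\begin{equation}\label{cone}
\bigl||m|-v|t|\bigr|\ge cL,\qquad \bigl||m|-\rho|t|\bigr|\ge cL .
\end{equation}
Put $x_*=m/\rho$. For small $c_0>0$ all pairs $(x,t)$ with $|x-x_*|\le c_0L$ are admissible. By Appendix C the other values of $x$ contribute $O(e^{-cL})$.

Fix $\delta<\min\{\rho^2/8,(1-\rho)/2\}$, and then choose $\eta>0$ small. Move the $\theta$-contour to $\Im\theta=\eta$ for $x\ge x_*$, and to $\Im\theta=-\eta$ for $x<x_*$. On these lines
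\[
|e^{i\theta(\rho x-m)}|=e^{-\eta\rho|x-x_*|},
\]
so all errors can be summed over $x$.

By (\ref{far}), the part $|\Re\theta-\pi|\le\pi/2$ contributes $O(L^{-\rho^2/2-\delta})$. By (\ref{taub}) and (\ref{FD}), so does the part $k_F/2\le|\Re\theta|\le\pi/2$, where $2(\Re\vartheta)^2\ge\rho^2/8$.

In the remaining part we use (\ref{tau}) and (\ref{FD}). We also replace $x$ by $x_*$ in $g_\pm$, at the relative cost $O(|x-x_*|/L)$. With the same total error, the integrand becomes
\[
e^{-i\sigma\mu t}\,\Omega(\theta)\,e^{i\theta(\rho x-m)},\qquad
\Omega=C(\theta){\cal D}(\theta)\,g_+^{-\beta_+^2}g_-^{-\beta_-^2}\big|_{x=x_*}.
\]
The sums over $x$ are now geometric and may be extended to infinity. With $x_1=\lceil x_*\rceil$ they give
\[
\Bigl(\int_{-k_F/2+i\eta}^{k_F/2+i\eta}-\int_{-k_F/2-i\eta}^{k_F/2-i\eta}\Bigr)
\frac{\Omega(\theta)\,e^{i\theta(\rho x_1-m)}}{1-e^{i\rho\theta}}\,\frac{d\theta}{2\pi}.
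\]
Close the contour by two vertical segments, on which $\Omega=O(L^{-\rho^2/2-\delta})$. The only pole inside is $\theta=0$, and it contributes $\Omega(0)/\rho$.

Inserting (\ref{kappa}) and (\ref{C0}), we obtain the main result. For every density $D>0$, for $\sigma=\pm$, and uniformly in the region (\ref{cone}),
\begin{equation}\label{main}
f^{(\sigma)}(m,t)=\frac{A\,e^{-i\sigma\mu t}}{[m^2-v^2(t-i0)^2]^{\rho^2/4}}\,\bigl(1+O(L^{-\delta})\bigr),
\end{equation}
where $\delta$ is any number less than $\min\{\rho^2/8,(1-\rho)/2\}$, and
\begin{equation}
\rho=\frac1{1+D},\qquad v=\rho\sin\pi\rho,\qquad \mu=\rho\cos\pi\rho-\frac{\sin\pi\rho}\pi .
\end{equation}
The amplitude is
\begin{multline}\label{amp}
A=\frac4{\rho^2}\Bigl(\frac\rho{2\sin\pi\rho}\Bigr)^{\rho^2/2}
G^2\Bigl(1+\frac\rho2\Bigr)G^2\Bigl(1-\frac\rho2\Bigr)\\
\times\sinh^2\Bigl(\frac1{4\pi}\int_0^{\pi\rho}k\cot\frac k2\,dk\Bigr)
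\exp\Bigl(\frac1{\pi^2}\int_0^{\pi\rho}k^2\cot k\,dk\Bigr),
\end{multline}
where $G$ is the Barnes function. The denominator in (\ref{main}) equals $|m^2-v^2t^2|^{\rho^2/4}$ in the space-like region. In the time-like region it has the additional factor $\exp(i\pi\rho^2\sgn t/4)$. In particular,
\[
f^{(\sigma)}(0,t)\sim A\,e^{-i\sigma\mu t-i\pi\rho^2/4}(vt)^{-\rho^2/2},\qquad t\to+\infty .
\]

The velocity $v$ is the Fermi velocity found in \cite{BIK}. The equilibrium chemical potential of that paper is $\bar\mu=1+\mu$, so with its Hamiltonian the factor $e^{-i\sigma\mu t}$ disappears. The exponent corresponds to the Luttinger parameter $K=(1+D)^2$.

Two limits provide a check of (\ref{amp}). As $D\to\infty$ one has $\kappa\sim\rho$ and $A\to1$, as expected for classical phases. As $D\to0$ one has $\kappa\to\log2$ and $A\sim G^4(3/2)\sqrt{D/2\pi}$. This is the known amplitude for impenetrable bosons \cite{VT}.

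\section*{Conclusion}

Keeping the labels of the separators turns each phase operator into a Fourier integral of Gaussian fermion operators. This gives determinant formulas for all multi-time correlators, for any distribution of the Bethe momenta. For the ground state two-point functions it also leads to a proof of the real-time Luttinger liquid law with its exact amplitude.

The asymptotic analysis does not cover the rays $|m|=v|t|$ and $|m|=\rho|t|$. On the former a stationary point meets a Fermi point, and on the latter two stationary points merge. The exponent $\delta$ is not claimed to be optimal. The asymptotics of (\ref{Fred}) at positive temperature, and for more than two operators, is not treated here.

\appendix

\section{Appendix: The local problem}

Let $\omega_\beta(\zeta)=\zeta^\beta U(\beta,1,\zeta)$, where $U$ is Tricomi's function. We use the following standard properties \cite[\S\S13.2, 13.7]{DLMF}. The function $\omega_\beta$ is entire in $\beta$ and is $O(\zeta^\beta\log\zeta)$ at the origin. At infinity
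\[
\omega_\beta=1-\beta^2/\zeta+O(\zeta^{-2}),\qquad |\arg\zeta|\le3\pi/2-c,
\]
locally uniformly in $\beta$. For $p>0$,
\[
\omega_\beta(-p+i0)-\omega_\beta(-p-i0)=\frac{2\pi i}{\Gamma(\beta)^2}\,p^{2\beta-1}e^{-p}\,\omega_{1-\beta}(p).
\]

Let $|\Re\beta|<1$ and $c_1c_2=-4\sin^2\pi\beta$. With $A_1,A_2$ as in (\ref{match}), put
\begin{equation}
\Phi=\begin{pmatrix}\omega_\beta(\zeta)&A_1\zeta^{-1}\omega_{1-\beta}(-\zeta)\\
A_2\zeta^{-1}\omega_{1+\beta}(\zeta)&\omega_{-\beta}(-\zeta)\end{pmatrix}.
\end{equation}
Apply the jump formula to each entry and use $\Gamma(\beta)\Gamma(1-\beta)=\pi/\sin\pi\beta$. This gives
\[
\Phi_-^{-1}\Phi_+=\begin{pmatrix}1&c_1\zeta^{-2\beta}e^{-\zeta}\\0&1\end{pmatrix}\ (\zeta>0),\qquad
\Phi_-^{-1}\Phi_+=\begin{pmatrix}1&0\\c_2(-\zeta)^{2\beta}e^{\zeta}&1\end{pmatrix}\ (\zeta<0).
\]
At the origin the two columns are $O(\zeta^{\beta}\log\zeta)$ and $O(\zeta^{-\beta}\log\zeta)$, and $\det\Phi=1$ by Liouville's theorem. By analytic continuation the cuts may be moved to any curves in the sectors $\pm\Re\zeta\ge c|\zeta|$, and the expansion (\ref{match}) remains valid. All these relations hold pointwise in the parameters. So $\beta,c_1,c_2$ may be holomorphic functions of $k$.

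\section{Appendix: The constant}

For $t=\theta=0$ and $x>1$ one has $E^{-1}\bar uEu=1+(a-1)\one_{[1,n]}$, where $n=x-\sigma$. So $\tau$ is the Toeplitz determinant of size $n$ whose symbol is $e^{i\sigma k}$ on $I$ and $1$ on $I^c$. By (\ref{tau}), $\tau\sim C(0)n^{-\rho^2/2}$.

In the variable $\lambda=\tan(k/2)$ we have $\tau=\det(1+V)$ on $[-q,q]$, where $q=\tan(k_F/2)$ and
\[
V(\lambda,\lambda')=\sqrt{\varphi(\lambda)\varphi(\lambda')}\,
\frac{\sin\frac n2(k(\lambda)-k(\lambda'))}{\pi(\lambda-\lambda')},\qquad \varphi=e^{i\sigma k}-1 .
\]
We use Theorem 2.1 of \cite{KKMST}. It assumes that, near $[-q,q]$, the function $\varphi$ is holomorphic with $|\varphi|<1$, and that $k(\lambda)$ is holomorphic, injective, real on the interval and preserves both half-planes. Let $\tilde\nu=-\log(1+\varphi)/2\pi i$, and let the subscripts $\pm$ denote values at $\pm q$. The theorem states that
\begin{multline*}
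\log\det(1+V)=-in\int\tilde\nu\,dk
+\sum_\pm\Bigl[\log\frac{G(1+\tilde\nu_\pm)G(1-\tilde\nu_\pm)}{(2qk'_\pm n)^{\tilde\nu_\pm^2}}
\pm\tilde\nu_\pm\int\frac{\tilde\nu_\pm-\tilde\nu(\lambda)}{\pm q-\lambda}\,d\lambda\Bigr]\\
+\frac12\iint\frac{\tilde\nu'(\lambda)\tilde\nu(\lambda')-\tilde\nu(\lambda)\tilde\nu'(\lambda')}{\lambda-\lambda'}\,d\lambda\,d\lambda'+o(1).
\end{multline*}

The assumptions hold when $k_F<\pi/3$. Here $\tilde\nu=-\sigma k/2\pi$ and $2qk'_\pm=2\sin k_F$, and the first integral vanishes. In the other integrals substitute
\[
\frac{d\lambda'}{\lambda-\lambda'}=\frac12\Bigl(\cot\frac{k-k'}2-\tan\frac{k'}2\Bigr)dk' .
\]
The terms containing the tangent cancel. The rest is
\[
\frac1{4\pi^2}\int_0^{2k_F}\bigl[2k_F-(2k_F-p)\bigr]\,\frac p2\cot\frac p2\,dp
=\frac1{\pi^2}\int_0^{k_F}k^2\cot k\,dk .
\]
Therefore
\begin{equation}\label{C0}
C(0)=\frac{G^2(1+\rho/2)\,G^2(1-\rho/2)}{(2\sin\pi\rho)^{\rho^2/2}}
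\exp\Bigl(\frac1{\pi^2}\int_0^{\pi\rho}k^2\cot k\,dk\Bigr).
\end{equation}

To remove the restriction $k_F<\pi/3$ we show that $C(0)$ is real-analytic in $k_F\in(0,\pi)$. Take $x=0$, $t=-is$, and let $k_F$ be complex and close to a real point $k^0$. As the contour ${\cal C}$ take the curve $k+(k_F-k^0)\sin k/\sin k^0$, which passes through $\pm k_F$. On it $h$ equals $(\cos k^0-\cos k)(1+O(k_F-k^0))$, so (\ref{decay}) remains true.

The problem for $R$ can then be posed on fixed contours, with small jumps that are holomorphic in $k_F$. Hence, for $s\ge s_0$, the right side of (\ref{tid}) is holomorphic in $k_F$ and obeys the estimate (\ref{dt}) uniformly. The initial value $\tau(0,-is_0,0)$ is entire in $k_F$, since the entries of $\Pi$ are entire and those of $U-1$ decay faster than any exponential. Integration over $s\ge s_0$ proves the analyticity of $C(0)$. So (\ref{C0}) holds for all $0<\rho<1$.

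\section{Appendix: Distant terms of the series}

Let $t$ be real, $\theta=\theta_1+i\eta$ with $|\eta|\le1$, $L_1=|x|+|t|+2$ and $P=P_+$.

By (\ref{W}), $W_0^+=\hat u^+-(u^+-\pr0)^\wedge$, and $W_0^-$ is obtained by taking adjoints. The one-particle operators occurring here are contractions at $\theta=0$, commute with $P$, and depend on $\theta$ through the factor $e^{i\theta P}$. So $F$ is a signed sum of four determinants $\det(1+\Pi(U-1))$ with
\[
U=E^{-1}u''e^{\eta P}E\,u'e^{-\eta P},
\]
where $u',u''$ are contractions commuting with $P$. Put $Q=E^{-1}PE-P$. Then
\[
U^*U\le1+(e^{2\eta}-1)\,e^{-\eta P}u'^*Qu'e^{-\eta P}.
\]
The inequality $\det X\le e^{\tr(X-1)}$ for $X\ge0$ now gives
\[
\bigl|\det(1+\Pi(U-1))\bigr|^2\le e^{\tr\Pi(U^*U-1)}
\le\exp\bigl\{2\eta\tr(u'\Pi u'^*Q)+O(\eta^2\|Q\|_1)\bigr\}.
\]

Since $\|[h,P]\|_1=1$ and $\|Q\|\le1$, we have $\|Q\|_2^2\le\|Q\|_1\le L_1$. The Fermi sea carries no current, so $\tr\Pi Q=-\rho x$. The commutator expansion of Section 3 shows that the part of $Q$ outside the square $|p|,|p'|\le10L_1$ has bounded trace norm.

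The entries of $u'\Pi u'^*-\Pi$ are $O(1/(1+|p-p'|))$. They vanish when $p,p'\ge2$ and when $p,p'\le-2$. So the Hilbert--Schmidt norm of this operator in the square is $O(\sqrt{\log L_1})$. Altogether,
\begin{equation}
|e^{-i\theta m}F|\le4\exp\bigl\{-\eta(\rho x-m)+O\bigl(|\eta|\sqrt{L_1\log L_1}+\eta^2L_1\bigr)\bigr\}.
\end{equation}

If $|x-m/\rho|>c_0L$, with $L=|m|+|t|$ large, then $L_1=O(|\rho x-m|)$. Shift the contour in (\ref{two}) by a small constant $\eta$ having the sign of $\rho x-m$. The term with this $x$ is then $O(e^{-c|\rho x-m|})$, and the sum of all such terms is $O(e^{-cL})$.

\end{document}
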